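\documentclass[11pt,oneside]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\de}{\partial}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{A Vector Field Proof of the Transition Threshold\\ for the Poiseuille Flow in a Periodic Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Del Zotto's theorem on the Poiseuille flow $(y^2,0)$ in $\TT\times\RR$: if a vorticity perturbation has $L^2$ norm at most $\varepsilon_0(1+|\log\nu|^{1/2})^{-1}\nu^{2/3}$, its $x$-dependent part decays at a rate proportional to $\nu^{1/2}$. The proof rests on one inequality, in which the viscosity does not appear, for the vector field $3t\de_y+t^2y\de_x$ applied to the stream function. This inequality tolerates an additional unbounded shear. The mean flow therefore never has to be estimated as a force, and no assumption on the velocity is needed.
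\end{abstract}

\section{Introduction}
The Poiseuille flow $U_P=(y^2,0)$, with vorticity $\Omega_P=-2y$, is a steady state of the Navier--Stokes equations
\[
\de_t\Omega+U\cdot\nabla\Omega=\nu\Delta\Omega,\qquad U=\nabla^\perp\Psi,\qquad \Delta\Psi=\Omega
\]
on $\TT\times\RR$, where $\TT=\RR/2\pi\ZZ$, $\nabla^\perp=(-\de_y,\de_x)$ and $0<\nu<1$. A perturbation $\omega=\Omega-\Omega_P$, with velocity $u=\nabla^\perp\psi$, evolves by
\begin{equation}\label{NS}
\de_t\omega+y^2\de_x\omega-2\de_x\psi-\nu\Delta\omega=-u\cdot\nabla\omega,\qquad \Delta\psi=\omega,\qquad \omega(0)=\omega_{in}.
\end{equation}
Let $\PP_0$ be the average in $x$ and $\PP_{\neq}=1-\PP_0$, and put $\omega_s=\PP_0\omega$, $\tilde\omega=\PP_{\neq}\omega$. Then
\[
u=(u_s,0)+\tilde u,\qquad \tilde u=\nabla^\perp\Delta^{-1}\tilde\omega,\qquad u_s(t,y)=-\int_0^y\omega_s(t,z)\di z .
\]
Another constant of integration in $u_s$, even one depending on time, only translates the solution in $x$. By a solution we mean a distributional solution in the \emph{energy class}, that is, in $L^\infty_tL^2\cap L^2_tH^1$ on bounded time intervals.

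We reprove the two theorems of Del Zotto \cite{DZ}, on the linearized and on the full problem, using integration by parts and elementary inequalities.

\subsection{Linear enhanced dissipation and the vector field $\Gamma$}
The linearization of \eqref{NS} is generated by
\[
\mathcal L_\nu=-L+\nu\Delta,\qquad L=y^2\de_x-2\de_x\Delta^{-1}.
\]
The operator $L$ is skew-symmetric and vanishes on functions of $y$ alone.

\begin{theorem}[\cite{DZ}]\label{thm linear}
With $C_0=4$ and $c_0=\frac18\log2$, every $g\in L^2(\TT\times\RR)$ satisfies
\[
\norm{e^{t\mathcal L_\nu}\PP_{\neq}g}_{L^2}\le C_0e^{-c_0\nu^{1/2}t}\norm{\PP_{\neq}g}_{L^2},\qquad t\ge0 .
\]
\end{theorem}

Coti Zelati, Elgindi and Widmayer \cite{CZEW} first obtained this rate, up to a logarithm and in a weighted space, by hypocoercivity. Del Zotto removed both losses with time-dependent weights, following Wei and Zhang \cite{WZ}. His functional has four terms and three parameters, tuned to make it both coercive and decreasing, and the decay is extracted one Fourier mode at a time.

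We use a single square instead. Let $f=e^{t\mathcal L_\nu}\PP_{\neq}g$, $\phi=\Delta^{-1}f$ and
\begin{equation}\label{Gamma}
\Gamma=3t\,\de_y+t^2y\,\de_x .
\end{equation}
The linear theory reduces to the two facts
\begin{equation}\label{idea}
\frac{\mathrm d}{\mathrm dt}\norm{\Delta\Gamma\phi}_{L^2}^2\le29\,t\,\norm{\de_yf}_{L^2}^2,
\qquad
\norm{\Delta\Gamma\phi}_{L^2}^2\ge2t^4\norm{\de_x\nabla\phi}_{L^2}^2 .
\end{equation}
Neither involves $\nu$. Since $\Gamma$ vanishes at $t=0$, the basic energy identity turns them into decay of the velocity for $L^2$ data. One interpolation then gives Theorem \ref{thm linear}.

Expanding the square produces three quadratic forms from \cite{CZEW,DZ}. The identities for these forms are due to \cite{CZEW}, and we derive what we need of them. The field $\de_y+tU'(y)\de_x$, which commutes with transport by a shear $U$, is a known tool for inviscid damping and mixing \cite{WZZ,CZ}. Our $\Gamma$ is not a multiple of that field. Its coefficient $3$ is chosen so that the leading term in the derivative is minus a square.

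\subsection{Nonlinear enhanced dissipation and the mean flow}
The main theorem of \cite{DZ} is the following.

\begin{theorem}\label{thm main}
There is an absolute constant $\varepsilon_0\in(0,1)$ with the following property. If $0<\nu<1$ and $\omega_{in}\in L^2(\TT\times\RR)$ satisfies
\begin{equation}\label{small}
\norm{\omega_{in}}_{L^2}\le\varepsilon_0\,(1+|\log\nu|^{1/2})^{-1}\nu^{2/3},
\end{equation}
then \eqref{NS} has a global solution, and every solution obeys
\[
\norm{\tilde\omega(t)}_{L^2}\le C_1e^{-c_1\nu^{1/2}t}\norm{\tilde\omega_{in}}_{L^2},\qquad t\ge0,
\]
with $C_1=\frac52$ and $c_1=\frac1{16}\log2$.
\end{theorem}

In \cite{DZ} the term $u_s\de_x\tilde\omega$ is treated as a force. This takes a separate decay rate for each Fourier mode, a bound for $\de_x\tilde\omega$ in $L^1_tL^2$, and a bound for $u_s$ in $L^\infty$. We need none of the three. The commutator of $\Gamma$ with $u_s\de_x$ involves only $\de_yu_s=-\omega_s$, so the whole mean flow can stay in the linear operator. The argument then closes by the Duhamel step of \cite{DZ}, with one norm in place of two.

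This change is also what lets us reach all $L^2$ data. The 2021 preprint of \cite{DZ} assumes only \eqref{small}, but it uses the inequality $\norm{u_s}_{L^\infty}\le C\norm{\omega_s}_{L^2}$, which fails for $\omega_s=(1+|y|)^{-3/4}$. The journal version, as quoted in \cite{Z}, also requires $\norm{\PP_0u_{in}}_{L^2}$ to be small. We prove the original statement, without that hypothesis.

Better thresholds are known in stronger norms. Liang, Zhai and Zhai \cite{LZZ} remove the logarithm in a weighted Sobolev space. Zhang \cite{Z} reaches $\nu^{5/8}$ in $H^\sigma_xL^2_y$, $\sigma>\frac12$, for small smooth mean velocities, using the functional calculus of the generator of dilations. Neither result contains Theorem \ref{thm main}. For the bounded channel, where resolvent estimates are used, see \cite{DL1,DL2,C}. Both \cite{Z} and \cite{C} move part of the mean flow into the background, namely the heat evolution of its smooth initial value.

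\paragraph{Structure of the paper}
Section 2 proves \eqref{idea} in the presence of an additional shear and deduces Theorem \ref{thm linear}. Section 3 bounds the linear velocity in $L^2_tL^\infty$. Section 4 proves Theorem \ref{thm main}.

\paragraph{Notation}
Functions on $\TT\times\RR$ are real, and $\norm\cdot$, $\ip\cdot\cdot$ are the norm and inner product of $L^2$. The Fourier coefficients of $f$ in $x$ are $f_k(y)$, $k\in\ZZ$, and their norms are taken over $\RR$. The letters $C$ and $K$ denote absolute constants. When $\PP_0f=0$ we write
\[
\phi=\Delta^{-1}f,\qquad v=\nabla^\perp\phi,\qquad\text{so that}\qquad \norm v\le\norm{\de_xv}\le\norm{\nabla v}=\norm f .
\]
If such an $f$ is a Schwartz function, so is $\phi$.

\section{Vector Field Estimate}
Let $b(t,y)$ be real and locally bounded. For $g\in L^2$ and $F\in L^1_tL^2$ consider
\begin{equation}\label{linear}
\de_tf+b\,\de_xf=\mathcal L_\nu f+F,\qquad f(0)=g .
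\end{equation}
Each $f_k$ solves a heat equation on the line with a locally bounded, purely imaginary potential and a bounded skew-adjoint term. Take the real inner product with $\chi(y/R)^2f_k$, where $\chi$ is a cutoff, so that the potential drops out. Letting $R\to\infty$ and summing in $k$, we see that every solution in the energy class satisfies
\begin{equation}\label{energy}
\norm{f(t)}^2+2\nu\int_0^t\norm{\nabla f}^2\di\tau=\norm g^2+2\int_0^t\ip Ff\di\tau .
\end{equation}
Solutions are therefore unique and continuous in $L^2$. They exist by truncation of the potential and passage to a weak limit. They are given by Duhamel's formula, with a propagator $S(t,\tau)$ that is a contraction of $L^2$ and commutes with $\PP_0$.

In this section and the next, $F=0$, $\PP_0g=0$, and $T>0$ is such that
\begin{equation}\label{shear}
T\int_0^T\beta(t)^2\di t\le1,\qquad \beta(t)=\norm{\de_yb(t)}_{L^\infty}.
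\end{equation}
This condition passes to subintervals, so the estimates below hold from any initial time in $[0,T]$.

\begin{theorem}\label{thm velocity}
For $0<t\le T$, the velocity of $f(t)=S(t,0)g$ satisfies
\begin{equation}\label{velocity}
\norm{\de_xv(t)}\le8\,(\nu t^3)^{-1/2}\norm g .
\end{equation}
\end{theorem}

We first show how this gives enhanced dissipation.

\begin{cor}\label{cor decay}
For $0<t\le T$ we have $\norm{f(t)}\le4\,\nu^{-1/2}t^{-1}\norm g$.
\end{cor}

\begin{proof}
The norm $\norm f$ is nonincreasing, and $\norm f^2=-\ip{\nabla\phi}{\nabla f}\le\norm{\de_xv}\norm{\nabla f}$. By \eqref{velocity} and \eqref{energy},
\[
\frac{t^4}4\norm{f(t)}^4\le\int_0^t\tau^3\norm{\de_xv}^2\norm{\nabla f}^2\di\tau\le\frac{32}{\nu^2}\norm g^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm linear}]
Take $b=0$ and $T=16\nu^{-1/2}$. The operator $e^{T\mathcal L_\nu}\PP_{\neq}$ has norm at most $\frac14$, so $e^{t\mathcal L_\nu}\PP_{\neq}$ has norm at most $4^{-\lfloor t/T\rfloor}$.
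\end{proof}

For the proof of Theorem \ref{thm velocity}, let $\Gamma$ be as in \eqref{Gamma} and set
\[
E=\norm{\Delta\Gamma\phi}^2,\qquad p=y\de_xf,\qquad q=\de_{xy}\phi,\qquad r=\de_yf .
\]

\begin{lemma}\label{lem identities}
If $f$ is a Schwartz function with $\PP_0f=0$, then
\begin{equation}\label{static}
\ip rq=0,\qquad \norm{p+2q}^2=\norm p^2+2\norm{\de_xv}^2=\ip{Lf}{\de_xf},
\end{equation}
and consequently
\begin{align}
E&=9t^2\norm r^2+6t^3\ip rp+t^4\norm{p+2q}^2\label{E1}\\
&=\norm{\Gamma f}^2+2t^4\norm{\de_xv}^2.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
We have $q=\de_x\Delta^{-1}r$ and $\de_x\Delta^{-1}$ is skew-symmetric, so $\ip rq=0$. Integration by parts gives
\[
2\ip pq=\int y\,\de_y\big[(\de_{xy}\phi)^2-(\de_x^2\phi)^2\big]=\norm{\de_x^2\phi}^2-\norm q^2=\norm{\de_xv}^2-2\norm q^2
\]
and $-\ip{\de_x\phi}{\de_xf}=\norm{\de_xv}^2$. This proves \eqref{static}. Both formulas for $E$ now follow from $\Gamma f=3tr+t^2p$ and $\Delta\Gamma\phi=3tr+t^2(p+2q)$.
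\end{proof}

\begin{proof}[Proof of Theorem \ref{thm velocity}]
We may assume that $g$ is a Schwartz function with finitely many modes in $x$, and that $b$ has been extended by zero outside $[0,T]$ and mollified in $(t,y)$. Indeed, mollification preserves \eqref{shear}, the approximate solutions converge weakly by \eqref{energy} and uniqueness, and \eqref{velocity} survives weak limits. The solution then stays in the Schwartz class, because commuting $y^i\de_y^j$ with the equation does not raise $i+j$.

Since $E$ is a quadratic form in $f$, we can write $E'=I_0+I_1+I_2+I_3$. Here $I_0$ comes from the explicit powers of $t$, and $I_1,I_2,I_3$ come from the three terms of
\[
\de_tf=-Lf+\nu\Delta f-b\,\de_xf .
\]
A dot denotes the variation due to the term under consideration.

\emph{The term $\dot f=-Lf$.} From $[\de_y,L]=2y\de_x$ and $[y,\Delta^{-1}]=2\de_y\Delta^{-2}$ we get
\[
\dot r=-Lr-2p,\qquad \dot p=-Lp+4\de_x^2\Delta^{-2}r .
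\]
As $L$ is skew-symmetric, the variation of $\norm r^2$ is $-4\ip rp$, and that of $\ip rp$ is $-2\norm p^2-4\norm q^2$. The variation of $\norm{p+2q}^2=\ip{Lf}{\de_xf}$ is zero, since $L$ also commutes with $\de_x$. Thus \eqref{E1} gives
\begin{align*}
I_0&=18t\norm r^2+18t^2\ip rp+4t^3\norm{p+2q}^2,\\
I_1&=-36t^2\ip rp-12t^3\norm p^2-24t^3\norm q^2 .
\end{align*}
The terms in $t^3$ add up to minus a square. Using $\ip rq=0$ and Young's inequality,
\[
I_0+I_1=18t\norm r^2-18t^2\ip r{p-q}-8t^3\norm{p-q}^2\le\Big(18+\frac{81}8\Big)t\norm r^2\le29\,t\norm{\de_yf}^2 .
\]

\emph{The term $\dot f=\nu\Delta f$.} We have $\Gamma\Delta f=\Delta\Gamma f-2t^2\de_{xy}f$ and $\ip{\de_{xy}f}{\Gamma f}=-\frac12t^2\norm{\de_xf}^2$. The variation of $\norm{\de_xv}^2$ is $-2\nu\norm{\de_xf}^2$. Hence \eqref{E2} gives
\[
I_2=-2\nu\norm{\nabla\Gamma f}^2+2\nu t^4\norm{\de_xf}^2-4\nu t^4\norm{\de_xf}^2\le0 .
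\]
For $b=0$ this already proves \eqref{idea}.

\emph{The term $\dot f=-b\,\de_xf$.} The operator $b\,\de_x$ is skew-symmetric and $[\Gamma,b\,\de_x]=3t(\de_yb)\de_x$. The variation of $\norm{\de_xv}^2$ is $-2\ip{b\,\de_x^2\phi}{\Delta\de_x\phi}=2\ip{(\de_yb)\de_x^2\phi}q\le\beta\norm{\de_xv}^2$. Hence \eqref{E2} gives
\[
I_3\le6t\beta\norm{\de_xf}E^{1/2}+\beta E\le9t\norm{\de_xf}^2+(\beta+t\beta^2)E .
\]

Altogether,
\[
E'\le29\,t\norm{\nabla f}^2+(\beta+t\beta^2)E,\qquad E(0)=0 .
\]
By \eqref{shear} and Cauchy--Schwarz, $\int_0^T(\beta+t\beta^2)\di t\le2$. Gr\"onwall's lemma and \eqref{energy} now yield
\[
2t^4\norm{\de_xv(t)}^2\le E(t)\le29e^2\,t\int_0^t\norm{\nabla f}^2\di\tau\le\frac{29e^2\,t}{2\nu}\norm g^2 .
\]
Since $29e^2/4<64$, this proves \eqref{velocity}.
\end{proof}

\section{An Additional Linear Estimate}
The nonlinear argument needs one more consequence of Theorem \ref{thm velocity}. For $b=0$ it is the third estimate of \cite[Lemma 3.1]{DZ}. We obtain it from an inequality at fixed time, in the style of Brezis and Gallou\"et \cite{BG}.

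\begin{lemma}\label{lem sup}
The velocity of $f(t)=S(t,0)g$ satisfies
\[
\norm v_{L^2(0,T;L^\infty)}\le K(1+|\log\nu|)^{1/2}\,\nu^{-1/6}\norm g .
\]
\end{lemma}

\begin{proof}
Since $k^2\norm{v_k}^2+\norm{\de_yv_k}^2=\norm{f_k}^2$, we have $|k|\norm{v_k}\le\norm{f_k}$ and
\[
\norm{v_k}_{L^\infty}^2\le\norm{v_k}\norm{\de_yv_k}\le\norm{v_k}\norm{f_k}.
\]
Cauchy--Schwarz then gives
\begin{align*}
\norm v_{L^\infty}^2&\le\sum_{k\ne0}\frac1{|k|+\nu|k|^3}\ \sum_{k\ne0}\big(|k|+\nu|k|^3\big)\norm{v_k}\norm{f_k}\\
&\le C(1+|\log\nu|)\big(\norm{\de_xv}\norm f+\nu\norm{\de_xf}^2\big),
\end{align*}
where the first sum was split at $|k|=\nu^{-1/2}$. We integrate in time. By \eqref{energy}, $\norm{\de_xv}\le\norm f\le\norm g$ and $\nu\int_0^T\norm{\de_xf}^2\di t\le\norm g^2$. By \eqref{velocity},
\[
\int_0^T\norm{\de_xv}\di t\le\norm g\int_0^\infty\min\big\{1,\,8(\nu t^3)^{-1/2}\big\}\di t=12\,\nu^{-1/3}\norm g .
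\]
The lemma follows because $\nu<1$.
\end{proof}

\begin{rmk}
The sum of $(|k|+\nu|k|^3)^{-1}$ is the only source of the logarithm in \eqref{small}.
\end{rmk}

\section{Nonlinear Transition Threshold}
We write \eqref{NS} as
\begin{equation}\label{rewritten}
\de_t\omega+u_s\de_x\omega=\mathcal L_\nu\omega-\tilde u\cdot\nabla\omega .
\end{equation}
For $\omega$ in the energy class, $|u_s|\le|y|^{1/2}\norm\omega$ is locally bounded. Also $\tilde u\cdot\nabla\omega\in L^1_tL^2$, because $\norm{\tilde u}_{L^\infty}\le C\norm{\tilde u}_{H^2}\le C\norm{\nabla\omega}$. So \eqref{rewritten} is a case of \eqref{linear}. As $\ip{\tilde u\cdot\nabla\omega}\omega=0$, identity \eqref{energy} reads
\begin{equation}\label{enstrophy}
\norm{\omega(t)}^2+2\nu\int_0^t\norm{\nabla\omega}^2\di\tau=\norm{\omega_{in}}^2 .
\end{equation}

Global existence, for any $\omega_{in}\in L^2$, follows in the usual way. Multiply the coefficient $y^2+u_s$ of $\de_x\omega$ by a cutoff $\chi(y/R)$. The resulting semilinear heat equation is locally well posed in $L^2$ and still satisfies \eqref{enstrophy}, so its solution is global. As $R\to\infty$, the Aubin--Lions lemma gives a subsequence converging weakly in the energy class and strongly in $L^2_{loc}$. The velocities converge weakly in $L^2_{loc}$, which is enough to pass to the limit in $\nabla\cdot(u\omega)$.

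\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\omega$ be any solution, and set
\[
T=16\nu^{-1/2},\qquad b=u_s,\qquad \varepsilon_0=\min\Big\{\frac18,\frac1{5K}\Big\}.
\]
We have $\beta^2=\norm{\omega_s}_{L^\infty}^2\le\norm\omega\norm{\nabla\omega}$. By \eqref{enstrophy} and \eqref{small},
\[
T\int_0^T\beta^2\di t\le T^{3/2}\nu^{-1/2}\norm{\omega_{in}}^2\le64\,\varepsilon_0^2\,\nu^{1/12}\le1 .
\]
Thus \eqref{shear} holds, and Sections 2 and 3 apply to the propagator $S$ associated with $u_s$. The nonzero modes of \eqref{rewritten} satisfy
\begin{equation}\label{duhamel}
\tilde\omega(t)=S(t,0)\tilde\omega_{in}-\int_0^tS(t,\tau)\,\PP_{\neq}(\tilde u\cdot\nabla\omega)(\tau)\di\tau .
\end{equation}

Let $N=\int_0^T\norm{\tilde u\cdot\nabla\omega}\di t$, which is finite. Lemma \ref{lem sup} on each interval $[\tau,T]$ and Minkowski's inequality give
\[
\norm{\tilde u}_{L^2(0,T;L^\infty)}\le K(1+|\log\nu|)^{1/2}\nu^{-1/6}\big(\norm{\tilde\omega_{in}}+N\big).
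\]
Combining this with \eqref{enstrophy} and \eqref{small}, we find
\[
N\le\nu^{-1/2}\norm{\omega_{in}}\,\norm{\tilde u}_{L^2(0,T;L^\infty)}\le K\varepsilon_0\big(\norm{\tilde\omega_{in}}+N\big)\le\frac15\big(\norm{\tilde\omega_{in}}+N\big).
\]
Hence $N\le\frac14\norm{\tilde\omega_{in}}$. Each $S(t,\tau)$ is a contraction, and $\norm{S(T,0)\tilde\omega_{in}}\le\frac14\norm{\tilde\omega_{in}}$ by Corollary \ref{cor decay}. So \eqref{duhamel} yields
\[
\sup_{0\le t\le T}\norm{\tilde\omega(t)}\le\frac54\norm{\tilde\omega_{in}},\qquad \norm{\tilde\omega(T)}\le\frac12\norm{\tilde\omega_{in}} .
\]
By \eqref{enstrophy}, $\omega(nT)$ satisfies \eqref{small} for every integer $n\ge0$, so the same argument applies on each interval $[nT,(n+1)T]$. Therefore
\[
\norm{\tilde\omega(t)}\le\frac54\,2^{-\lfloor t/T\rfloor}\norm{\tilde\omega_{in}}\le\frac52\,2^{-\nu^{1/2}t/16}\norm{\tilde\omega_{in}},\qquad t\ge0 .\qedhere
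\]
\end{proof}

\end{document}
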